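\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\nab}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\Lb}{\underline L}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\sK}{\mathsf K}
\newcommand{\sk}{\mathsf k}
\newcommand{\sr}{\mathsf r}
\newcommand{\se}{\mathsf e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
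\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\tp}{\mathrm T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{\bf Low Mach Number Limit of Non-degenerate Elastodynamics with a Clamped Wall and General Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the incompressible limit for a 3D non-isentropic neo-Hookean solid bonded to a non-trapping obstacle, with large ill-prepared data. The deformation gradient is invertible up to the wall, whereas earlier results for a solid wall assume that it degenerates there. Without this degeneracy the picture changes. Sound waves hitting the wall emit shear waves of amplitude one and wavelength comparable to the Mach number $\eps$, so the velocity gradient has size at least $1/\eps$ and the usual uniform Sobolev estimates are false. We prove that smooth solutions nevertheless exist for a time independent of $\eps$. They converge to an incompressible motion whose velocity is in general {\it discontinuous} across a front that leaves the wall at the shear speed. The proof combines an energy that degenerates on the front, a pressure estimate that uses only derivatives tangent to it, and an expansion in powers of time.
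\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^3$ be the connected exterior of a compact obstacle with smooth boundary $\Sigma$, and place the origin inside the obstacle. A compressible neo-Hookean solid that fills $\Om$ and is bonded to the obstacle obeys
\begin{equation}\label{Euler}
\begin{cases}
D_t\rho+\rho\,\nab\cdot u=0,\quad D_tF=\nab u\,F,\quad D_tS=0&\text{in }[0,T]\times\Om,\\
\rho D_tu+\eps^{-2}\nab P=\nab\cdot(\rho FF^\tp)&\text{in }[0,T]\times\Om,\\
u=0&\text{on }[0,T]\times\Sigma.
\end{cases}
\end{equation}
Here $D_t=\p_t+u\cdot\nab$, and $\eps$ is the Mach number. The density $\rho=\rho(P,S)>0$ is a smooth function of pressure and entropy with $\p_P\rho>0$, normalized by $\rho(1,0)=\p_P\rho(1,0)=1$. For a solid, $F$ is the gradient of the motion $y\mapsto X(t,y)$, the velocity is $\p_tX$, and $\rho\det F=1$.

We work in the material coordinate $y\in\Om$, in which the entropy is a fixed function $S_0(y)$. Put $P=1+\eps^2p$, $V(\sigma,y)=1/\rho(1+\sigma,S_0(y))$ and $\Box=\p_t^2-\Delta_y$. Then \eqref{Euler} becomes
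\begin{equation}\label{Lag}
\begin{cases}
\Box X+(\cof\nab X)\nab p=0,\qquad \det\nab X=V(\eps^2p,y)&\text{in }[0,T]\times\Om,\\
X=y&\text{on }[0,T]\times\Sigma.
\end{cases}
\end{equation}
Write $J_0=V(0,\cdot)$ and $a_0=-\p_\sigma V(0,\cdot)>0$. The initial data are
\begin{equation}\label{data}
(X,\p_tX)|_{t=0}=(X_0+\eps X_1,\,u_0),\qquad X_0-y,\ X_1,\ u_0,\ S_0\in C_c^\infty(\Om),\qquad\det\nab X_0=J_0.
\end{equation}
They satisfy the compatibility conditions of every order. With $\sC_0=\cof\nab X_0$, the initial pressure is given by $\eps p=q_0+O(\eps)$, where $q_0=-a_0^{-1}\dv(\sC_0^\tp X_1)$. We impose no smallness, and we do not ask $q_0$ or the divergence of the initial velocity to vanish. Thus the data are ill-prepared.

On the fast time scale $\tau=t/\eps$ one expects to see the solution $(U,Q)$ of the acoustic system
\begin{equation}\label{acoustic}
\p_\tau U+\sC_0\nab Q=0,\qquad a_0\p_\tau Q+\dv(\sC_0^\tp U)=0,\qquad U\cdot n|_\Sigma=0,\qquad (U,Q)|_{\tau=0}=(u_0,q_0),
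\end{equation}
where $n$ is the unit normal pointing into $\Om$. We assume that sound escapes, in the following sense.

\medskip\noindent{\bf (D)} For every $R'>0$ there are $C,c>0$ such that each finite energy solution of
\[
a_0\p_\tau^2\phi-\dv(\sC_0^\tp\sC_0\nab\phi)=0,\qquad\p_n\phi|_\Sigma=0,
\]
with data supported in $\{|y|\le R'\}$ satisfies $\|\nab_{\tau,y}\phi(\tau)\|_{L^2(\Om\cap\{|y|\le R'\})}\le Ce^{-c\tau}\|\nab_{\tau,y}\phi(0)\|_{L^2(\Om)}$.

\medskip\noindent Property (D) holds when no generalized ray of this wave operator is trapped \cite{Melrose,MelroseSjostrand,Vainberg}. An example is a strictly convex obstacle with $X_0=y$ and $S_0=0$, or any sufficiently small perturbation of that medium.

\subsection{An overview of previous results}

The theory of the incompressible limit for inviscid media goes back to Klainerman--Majda \cite{KM}. It rests on Sobolev bounds that are uniform in $\eps$. For non-isentropic Euler flows with ill-prepared data, such bounds and the convergence were obtained by M\'etivier--Schochet \cite{MS} in the whole space and by Alazard \cite{Alazard} outside an obstacle. For elastodynamics without boundary, see Schochet \cite{Schochet} and Sideris--Thomases \cite{ST}.

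For elastodynamics with a solid wall, the isentropic problem was treated by Liu--Xu \cite{LX} for well-prepared data and by Ju--Wang--Xu \cite{JWX} for general data. The closest work, and our starting point, is that of Wang--Zhang \cite{WZ}. They prove uniform $H^3$ estimates and convergence for the non-isentropic system with general data in a half-space, and they indicate the extension to exterior domains. These papers all assume $F^\tp n=0$ on the wall. Shear waves then run parallel to the wall, and the slip condition of fluid mechanics is the right boundary condition. However, this assumption forces $\det F=0$ on $\Sigma$, which cannot occur when $\rho\det F=1$. So the results do not apply to an elastic body in contact with a wall.

For invertible $F$, the clamped problem is locally well-posed for fixed $\eps$ (Dafermos--Hrusa \cite{DH}) and for $\eps=0$ with compatible data (Hrusa--Renardy \cite{HR}). To our knowledge, neither a uniform lifespan nor a limit was known for ill-prepared data. In viscous fluids, the mismatch between sound and a no-slip wall is absorbed by a boundary layer \cite{DGLM}; see \cite{GJJO} for recent work with no-slip walls. In \eqref{Euler} there is no dissipation, and the mismatch travels into the body as a short wave of large amplitude. Such waves lie outside weakly nonlinear geometric optics, and for general hyperbolic systems they can be strongly unstable \cite{CGM}.

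The discontinuity that we find in the limit is a shear front moving through the material. It differs from the material vortex sheets of \cite{CHWY} and from the compressive shocks of \cite{ShT}. We are not aware of an earlier construction of such fronts without symmetry.

\subsection{The main theorems}

Let $z=\operatorname{dist}(y,\Sigma)$. For $y$ near $\Sigma$, let $y'$ be the nearest point of $\Sigma$.

\begin{thm}[\textbf{Uniform lifespan}]\label{thm1}
Assume \eqref{data} and (D). There are $T,\eps_0,C>0$ such that, for $0<\eps\le\eps_0$, problem \eqref{Lag}--\eqref{data} has a unique smooth solution $(X^\eps,p^\eps)$ on $[0,T]\times\bar\Om$. It satisfies
\begin{gather}
|\p_tX^\eps|+|\nab X^\eps|+\eps|p^\eps|+(t+\eps)|\nab p^\eps|\le C,\label{bound}\\
\Big|\p_tX^\eps(t,y)-U\Big(\frac t\eps,y\Big)+\one_{\{z<t\}}\,U\Big(\frac{t-z}\eps,y'\Big)\Big|\le C(t+\eps).\label{profile}
\end{gather}
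\end{thm}

Let $w_0=u_0-\sC_0\nab\varphi$ be the incompressible part of $u_0$. It is determined by $\nab\varphi\in L^2(\Om)$, $\dv(\sC_0^\tp w_0)=0$ and $w_0\cdot n|_\Sigma=0$. Although $u_0$ vanishes near $\Sigma$, the field $w_0$ usually slips along it.

\begin{thm}[\textbf{Incompressible limit}]\label{thm2}
As $\eps\to0$, the whole family $X^\eps$ converges locally uniformly to a Lipschitz map $X$. Locally uniformly in $((0,T]\times\Om)\setminus\{z=t\}$,
\[
(\p_tX^\eps,\nab X^\eps,\nab p^\eps,\eps p^\eps)\longrightarrow(\p_tX,\nab X,\nab p,0).
\]
The limit solves, in the sense of distributions in $(0,T)\times\Om$,
\begin{equation}\label{limit}
\Box X+(\cof\nab X)\nab p=0,\qquad\det\nab X=J_0,\qquad X|_\Sigma=y,\qquad X|_{t=0}=X_0,
\end{equation}
and
\begin{equation}\label{front}
\big|\p_tX(t,y)-w_0(y)+\one_{\{z<t\}}\,w_0(y')\big|\le Ct.
\end{equation}
\end{thm}

\begin{cor}[\textbf{Failure of uniform Sobolev bounds}]\label{cor}
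Let $u^\eps$ be the velocity in \eqref{Euler}.
\begin{enumerate}
\item If $U$ does not vanish identically on $[0,\infty)\times\Sigma$, there are $c,C,T'>0$ such that $\|\nab u^\eps(t)\|_{L^\infty}\ge c/\eps$ whenever $C\eps\le t\le T'$.
\item If $w_0|_\Sigma\not\equiv0$, then for every small $t>0$ the limit velocity is discontinuous across $\{z=t\}$, and $\|u^\eps(t)\|_{H^{1/2}}\to\infty$.
\end{enumerate}
Both hypotheses hold if $X_0=y$, $S_0=0$, and $u_0$ is supported in a ball $B\Subset\Om$ with $\int u_0\neq0$.
\end{cor}

\begin{rmk}[Scope]
The proof uses the neo-Hookean law, the smoothness and support conditions in \eqref{data}, property (D), and the compactness of $\Sigma$. It does not cover the half-space, where sound keeps grazing the wall. The time $T$ depends on the data.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec2} explains the ideas. Section \ref{sec3} constructs approximate solutions. Section \ref{sec4} proves their stability and Theorem \ref{thm1}. Section \ref{sec5} proves Theorem \ref{thm2} and Corollary \ref{cor}. Standard tools are collected in Appendix \ref{app}.

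\subsection*{List of notations}
\begin{itemize}
\item $\|\cdot\|$ is the spatial $L^2$ norm, $\p=(\p_t,\nab)$, $r=|y|$, and $\Theta_i=(e_i\times y)\cdot\nab$ are the rotations.
\item We fix a collar of $\Sigma$ that is disjoint from the supports in \eqref{data} and on which $(y',z)$ are smooth coordinates. There $n=\nab z$ is independent of $z$. The fields $\bp=(\bp_1,\bp_2,\bp_3)$ are the projections of $\p_1,\p_2,\p_3$ onto $T\Sigma$, extended so as to commute with $\p_z$.
\item $s=t-z$, $\bar s=t+z$, $L=\p_t+\p_z$ and $\Lb=\p_t-\p_z$. In the collar, $\Box=L\Lb-H\p_z-\Delta_z$, where $H=\Delta z$ and $\Delta_z$ is the Laplacian of the level surface of $z$.
\item $R\ge1$ is such that $\{r<R\}$ contains the obstacle, the collar and the supports in \eqref{data}.
\item $\sC(\cdot,\cdot)$ and $\sD(\cdot,\cdot,\cdot)$ are the polarized cofactor and determinant of Lemma \ref{jac}.
\end{itemize}

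\section{Difficulties and strategies}\label{sec2}

The acoustic wave $U$ satisfies only the slip condition. The last term in \eqref{profile} is the shear wave that restores $u=0$ on $\Sigma$. Its gradient has size $1/\eps$ during the whole interval $[0,T]$. The standard energy method therefore gives a growth factor $e^{Ct/\eps}$, and a lifespan that tends to zero.

\subsection{Observation 1: An energy that degenerates on the front}
In material coordinates, neo-Hookean shear waves propagate along the characteristics of $\Box$, whatever the solution is. This fact is classical; see \cite{Ebin}. Hence the shear wave stays near $\{z=t\}$, and only the derivative $\Lb$ is large on it. We replace the multiplier $\p_t$ by a field $M$ that is almost equal to $L$ on the front.

The resulting energy gives no uniform control of $\Lb X$ at top order. We recover $\Lb X$ one order lower, by integrating along $L$. This hierarchy is modelled on the treatment of short pulses and impulsive waves in general relativity \cite{Chr,LR}. It closes here because the nonlinear terms are Jacobians, in which one may choose which factor is left undifferentiated.

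\subsection{Observation 2: The pressure is controlled by tangential derivatives}
The pressure is not transported along $L$, and its time derivatives are large. Near the wall and the front, we show that $\p_zp$ is bounded by $\bp p$ up to harmless terms. We also show that $\bp p=\p_z\varphi$ up to harmless terms, where $\bp\varphi$ is controlled by the degenerate energy. Exchanging $\p_z$ and $\bp$ in $\int\bp p\,\p_z\varphi$ then bounds $\nab p$, with no smallness condition. Far from the wall we use the scaling field, following Klainerman--Sideris \cite{KS} and Sideris--Thomases \cite{ST}.

\subsection{Observation 3: A bounded loss on each dyadic time interval is affordable}
These estimates lose a fixed factor each time $t+\eps$ doubles, hence a power of $\eps$ in total. We compensate with an approximate solution whose error is $O((t+\eps)^K)$, where $K$ is arbitrarily large. Accurate approximations are used in this way in nonlinear geometric optics \cite{Gues} and for Fuchsian equations \cite{Kich}. Here the expansion is in powers of time and is uniform in $\eps$, so the limit problem need not be solved beforehand.

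\section{Approximate solutions}\label{sec3}

In Sections \ref{sec3} and \ref{sec4} we move the initial time to
\[
t_\eps:=16R\eps .
\]
In this section $t_\eps\le t\le T_0$, where $20T_0$ is less than the width of the collar. All functions are smooth and depend on $\eps$. Constants may depend on the family under consideration, but never on $\eps$.

\subsection{Two classes of functions}

Let $Z$ denote any of $\nab$, $\Theta_i$, $t\p_t+y\cdot\nab$ and $\eps\p_t$. We write $f\in\cO^k$ (the \emph{outer} class) if $\|Z^\alpha f(t)\|\le C_\alpha t^k$ for all $\alpha$, if $f$ has bounded support for each $\eps$, and if $f$ is supported in a fixed compact subset of $\Om$ for $t\le t_\eps+c\eps$, with some $c>0$. By Lemma \ref{ineq}(c), $\jy|Z^\alpha f|\lesssim t^k$. It follows that
\begin{equation}\label{rules}
\jy\,\cO^k\cO^l\subset\cO^{k+l},\qquad\jy^{-1}\p_t\cO^k\subset\cO^{k-1},\qquad\eps\cO^k\subset\cO^{k+1},\qquad\int_{t_\eps}^t\cO^k\subset\cO^{k+1}\quad(k\ge0).
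\end{equation}

We write $f\in\cI^k$ (the \emph{inner} class) if $f$ vanishes for $s\le t_\eps+c\eps$, with some $c>0$, and if, in the coordinates $(s,\bar s,y')$,
\begin{equation}\label{inner}
|(s\p_s)^i(\bar s\p_{\bar s})^j\bp^lf|\le C_{ijl}\,t^k\qquad\text{for all }i,j,l.
\end{equation}
Elements of $\cO^k$ satisfy \eqref{inner} on $\{s\ge t_\eps\}$. If $Y\in s\cI^k$, then $\p Y\in\cI^k$, $\bp Y\in\cI^{k+1}$ and $L\Lb Y\in\cI^{k-1}$.

\begin{lem}[Inner problems]\label{lem inner}
If $f\in\cI^k$, then $\int_z^\infty f\,dz'\in s\cI^k$. If $k\ge0$, $h\in\cO^{k+1}$ and $f\in\cI^{k-1}$, with $f=0$ when $k=0$, then the problem $L\Lb Y=f$, $Y|_\Sigma=h|_\Sigma$ has a solution $Y\in s\cI^k$.
\end{lem}
\begin{proof}
Suppress $y'$ and regard $f$ as a function of $(s,\bar s)$. Then
\[
\int_z^\infty f\,dz'=s\int_0^1f\big(\sigma s,\bar s+(1-\sigma)s\big)\,d\sigma,\qquad
Y=h|_\Sigma(s)+\frac s4\int_s^{\bar s}\!\!\int_0^1f(\sigma s,s')\,d\sigma\,ds'.
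\]
Differentiating these formulas gives the bounds.
\end{proof}

\begin{lem}[Outer problem]\label{lem outer}
Let $k\ge0$ and consider
\begin{equation}\label{outer}
\p_tu+\eps^{-1}\sC_0\nab q=f,\qquad a_0\p_tq+\eps^{-1}\dv(\sC_0^\tp u)=f_0,\qquad u\cdot n|_\Sigma=h.
\end{equation}
Assume that $f,f_0\in\cO^{k-1}$, with $f=f_0=0$ when $k=0$. Assume that $|(t\p_t)^j\bp^lh|\le C_{jl}t^k$, that $h=0$ for $t\le t_\eps+c\eps$, and that the data $\eps^{-k}(u,q)(t_\eps)$ are bounded in $C_c^\infty(\Om)$. Then $u,q\in\cO^k$.
\end{lem}
\begin{proof}
Let $\tau=t/\eps\ge16R$. During a fixed short interval of $\tau$ the solution does not reach $\Sigma$, and the usual energy estimates apply. After a cutoff in $\tau$, we may therefore assume that everything vanishes near the initial time and that $\int_{t_\eps}^t\|Z^\alpha(f,f_0)\|\lesssim t^k$.

Extend $(\sC_0^{-1}f,f_0)$ into the obstacle by a fixed linear extension operator. With these sources and zero data, let $(u^1,q^1)$ solve the system \eqref{outer} in $\R^3$ with $\sC_0=I$ and $a_0=1$. That system is invariant under translations, rotations and dilations, so $\|Z^\alpha(u^1,q^1)\|\lesssim t^k$. Call a function a \emph{symbol} if $|\p_\tau^j\nab^l\,\cdot\,|\lesssim t^k\tau^{-j}$ on bounded sets, for all $j,l$. Thus $u^1$ and $q^1$ are symbols. The solution of \eqref{outer} is $u=\sC_0(u^1+\nab\phi)$, $q=q^1-\p_\tau\phi$, where $\phi$ has zero data and
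\[
a_0\p_\tau^2\phi-\dv(\sC_0^\tp\sC_0\nab\phi)=(a_0-1)\p_\tau q^1+\dv\big((\sC_0^\tp\sC_0-I)u^1\big),\qquad\p_n\phi|_\Sigma=h-u^1\cdot n.
\]
Subtracting a symbol supported in the collar, we make the boundary condition homogeneous. The source is then a symbol supported in $\{r\le R\}$.

In (D), the solution itself also decays exponentially in $L^2_{\rm loc}$. Indeed, it converges exponentially to a constant, and this constant is zero because the $L^6(\Om)$ norm is bounded by the energy. Apply Duhamel's formula to each $\p_\tau^j\phi$ and then use elliptic regularity. This shows that $\phi$ is a symbol.

Finally, cut $\phi$ off in $\{R\le r\le2R\}$ and apply $Z^\alpha$. The result solves the flat wave equation in $\R^3$, with a source that is a symbol supported in $\{r\le2R\}$. Kirchhoff's formula gives
\[
|\nab_{\tau,y}Z^\alpha\phi|\lesssim t^k\big(r^{-2}+r^{-1}\langle\tau-r\rangle^{-1}\big)\qquad(r\ge4R),
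\]
which is $O(t^k)$ in $L^2$. The support conditions follow from finite speed of propagation.
\end{proof}

\subsection{The expansion}

A \emph{term of order $k$} is a pair $(Y,p)=(Y^o+Y^i,\,p^o+p^i)$ such that $Y|_\Sigma=0$ and
\begin{equation}\label{term}
Y^o\in\cO^{k+1},\quad\p_tY^o,\ \eps p^o\in\cO^k,\quad\jy^{-1}\nab p^o\in\cO^{k-1},\quad Y^i\in s\cI^k,\quad p^i\in s\cI^{k-1}.
\end{equation}
We measure the error in \eqref{Lag} by
\[
\cF=(\nab X)^\tp\Box X+V(\eps^2p,y)\nab p,\qquad\cG=\det\nab X-V(\eps^2p,y).
\]
Suppose that $(X,p)$ is $(X_0,0)$ plus a finite sum of terms. Let $(\cF^o,\cG^o)$ be the error obtained by dropping all inner parts, and put $\cF^i=\cF-\cF^o$, $\cG^i=\cG-\cG^o$. The error has \emph{order $k$} if
\begin{gather*}
\cF^o\in\cO^{k-1},\qquad\cF^i\in\cI^{k-1},\qquad\cG^i\in\cI^k,\qquad\cG^o=\dv g_1+\eps g_2,\\
\jy\p_t^jg_1\in\cO^{k+1-j},\qquad\jy\p_t^jg_2\in\cO^{k-j}\qquad(j=0,1).
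\end{gather*}

\begin{prop}\label{approx}
There are terms $(Y_k,p_k)$ of order $k=0,1,2,\dots$ such that, for each $K\ge1$, the pair
\[
(X^a,p^a)=(X_0,0)+\sum_{k<K}(Y_k,p_k)
\]
has the data \eqref{data} at $t=t_\eps$ and an error of order $K$. Moreover,
\begin{equation}\label{Y0}
\p_tY_0=U\Big(\frac{t-t_\eps}\eps,y\Big)-\one_{\{s>t_\eps\}}\,U\Big(\frac{s-t_\eps}\eps,y'\Big).
\end{equation}
\end{prop}
\begin{proof}
Suppose that the error has order $k\ge1$. We construct the next term in four steps.

\emph{Step 1.} Put $Y^n=n\int_z^\infty\cG^i\,dz'\in s\cI^k$.

\emph{Step 2.} Solve, with zero Cauchy data for $Y^o$,
\begin{equation}\label{step2}
(\nab X_0)^\tp\p_t^2Y^o+J_0\nab p^o=-\cF^o,\qquad\dv(\sC_0^\tp Y^o)+\eps^2a_0p^o=-\cG^o,\qquad(Y^o+Y^n)\cdot n|_\Sigma=0.
\end{equation}
For $u=\p_t(Y^o+\sC_0^{-\tp}g_1)$ and $q=\eps p^o$, this is \eqref{outer} with
\[
f=-(\nab X_0)^{-\tp}\cF^o+\sC_0^{-\tp}\p_t^2g_1,\qquad f_0=-\p_tg_2,\qquad h=\p_t(g_1-Y^n)\cdot n,
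\]
and with data of size $\eps^k$. Lemma \ref{lem outer} and \eqref{rules} give the first three properties in \eqref{term}.

\emph{Step 3.} Solve $L\Lb Y^{\rm tan}=-\cF^i_{\rm tan}$ with $Y^{\rm tan}|_\Sigma=-Y^o_{\rm tan}|_\Sigma$ by Lemma \ref{lem inner}. The subscript denotes the part orthogonal to $n$. Then $Y^{\rm tan}\cdot n=0$. Put $Y^i=Y^n+Y^{\rm tan}$, so that $Y^o+Y^i=0$ on $\Sigma$.

\emph{Step 4.} Let $\tilde\cF^i$ be the inner error after $(Y^o+Y^i,p^o)$ has been added. Put $p^i=\int_z^\infty n\cdot\tilde\cF^i\,dz'$.

We check that the new error has order $k+1$. By \eqref{step2}, the new $\cF^o$ consists of terms linear in $\nab Y^o$ and $\Delta Y^o$, and of products. Each product has a factor of type $\nab Y$ or $\eps^2p$ and a factor of type $\Box Y$ or $\nab p$, and at least one of them is new. By \eqref{rules}, all of these lie in $\cO^k$.

By Lemma \ref{jac}, the determinant contributes to the new $\cG^o$ a sum of expressions $\dv(\sC(Y',\Psi)^\tp Y^o)$. Here $Y'$ is the outer part of a term, and $\Psi$ is $X_0$ or such an outer part. The function $V$ contributes $\eps g_2$, where $g_2$ is a sum of products $(\eps p^o)(\eps^2p')$ with smooth bounded coefficients, and $p'$ is the outer pressure of a term. Again \eqref{rules} gives the required bounds. For $\p_tg_2$ we use that $\eps\p_t$ is one of the fields $Z$.

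Now consider the inner error, which is supported where $X_0=y$ and $J_0=1$. For a term of order $j$, the bound \eqref{inner} holds with exponent $j+1$ for $\bp Y$ and $\eps^2p$, with exponent $j$ for $\p Y$, and with exponent $j-1$ for $\Box Y$ and $\nab p$. Every nonlinear expression in $\cG$ or in $\cF_{\rm tan}$ contains a factor $\bp Y$ or $\eps^2p$. Therefore the new term changes
\[
\cG^i\ \text{ by }\ n\cdot\p_zY^i+\cI^{k+1},\qquad\cF^i_{\rm tan}\ \text{ by }\ L\Lb Y^{\rm tan}+\cI^k.
\]
By Steps 1 and 3, the old errors are cancelled. The same count shows that $\tilde\cF^i\in\cI^{k-1}$, so $p^i\in s\cI^{k-1}$. Adding $p^i$ changes $n\cdot\tilde\cF^i$ by $\p_zp^i+\cI^k$, which cancels it modulo $\cI^k$.

It remains to start the induction. The error of $(X_0,0)$ has order $1$. For $k=0$ take $Y^n=0$ and
\[
Y^o=\eps X_1+\int_{t_\eps}^tU\Big(\frac{t'-t_\eps}\eps\Big)dt',\qquad p^o=\eps^{-1}Q\Big(\frac{t-t_\eps}\eps\Big).
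\]
This pair solves the homogeneous equations \eqref{step2} and carries the data \eqref{data}. Lemma \ref{lem outer} applies with $k=0$. Perform Steps 3 and 4. This gives \eqref{Y0}, and by the count above the error still has order $1$.
\end{proof}

\section{Uniform energy estimates}\label{sec4}

\subsection{Vector fields and norms}

Let $\lam\ge t_\eps$ be small. Divide $t$, $y$ and $X$ by $\lam$, and leave $p$ unchanged. System \eqref{Lag} keeps its form, with $V(\cdot,\lam y)$ in place of $V$. The interval $[\lam,2\lam]$ becomes $[1,2]$, and the domain becomes $\Om/\lam$. \emph{We use these rescaled variables until Section \ref{close}.} Put
\[
\mu=\eps/\lam\le\tfrac1{16},\qquad R_\lam=R/\lam,\qquad\text{so that }2\eps R_\lam\le\tfrac18.
\]

We use smooth cutoffs with values in $[0,1]$. The function $\zeta$ of $\lam r$ vanishes for $r\le R_\lam$ and equals $1$ for $r\ge2R_\lam$. The functions $\chi,\chi_0,\chi_1$ depend on $\sigma=z/t$:
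\begin{itemize}
\item $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$;
\item $\chi_0=1$ on $[\frac34,\frac54]$, and $\chi_0$ is supported in $(\frac12,\frac32)$;
\item $\chi_1=\sigma$ near $0$, $\chi_1>0$ on $(0,\frac12]$, $\chi_1=1$ on $[\frac12,3]$, and $\chi_1=0$ on $[4,\infty)$.
\end{itemize}
The letter $\Ga$ denotes any of the following fields, where $i=1,2,3$:
\[
\cS=t\p_t+\chi z\p_z+\zeta r\p_r,\qquad\zeta\Theta_i,\qquad\mu\p_t,\qquad W_0=\chi_1s\p_z,\qquad W_i=\chi\bp_i+(1-\chi)\p_i.
\]
In the original variables they do not depend on $\lam$, apart from a constant factor $\lam$ in $W_1,W_2,W_3$. Each has the form $c(t)\p_t+b\cdot\nab$ and is tangent to the wall. Their iterated commutators with $\p$ are bounded combinations of $\p$. For $r\ge2R_\lam$, the matrix $\nab b$ is a constant $B$. We define $\hG,\Ga^\sharp,\Ga^\flat$ with this $B$, as in Lemma \ref{jac}. The letters $\alpha,\beta,\gamma$ now denote ordered words in the fields.

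The multiplier and its energy density are
\[
M=\p_t+v\p_z,\qquad v=1-\theta=\chi_0\Big(1-\frac dt\Big),\qquad d=\sqrt{s^2+\mu^2},\qquad e(\xi)=\tfrac12|\p\xi|^2+v\,\p_t\xi\cdot\p_z\xi.
\]
Let $\cZ=\{|s|\le t/4\}$ be the \emph{front zone}. In $\cZ$ we have $\theta=d/t$ and $e(\xi)\sim|L\xi|^2+|\bp\xi|^2+\theta|\p\xi|^2$. Outside $\cZ$ we have $\theta\ge\frac14$ and $e(\xi)\sim|\p\xi|^2$. Let $G$ stand for $(L,\bp)$ in $\cZ$ and for $\p$ outside $\cZ$, and put
\[
|\xi|_2=|\Box\xi|+|G^2\xi|,\qquad\cT=\p_t+\chi_0\p_z,\qquad\cD=2\chi_0\cT+(1-\chi_0^2)\p_z.
\]
The following facts come directly from the definitions.
\begin{enumerate}
\item[(V1)] For $z\ge8$ we have $W_i=\p_i$ and $t\p_t=\cS-\zeta r\p_r$.
\item[(V2)] For $z\le10$, the fields $\bp$ and $\cT$ are combinations of the $\Ga$ with smooth bounded coefficients. So is $\p_z$ outside $\cZ\cup\{z\le t/2\}$. For $\bp$ and $\p_z$, only $W_0,\dots,W_3$ are needed.
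\item[(V3)] For $z\le10$, $M$ is a combination of the $\Ga$ whose coefficients are bounded together with their $\Ga$ derivatives. In $\cZ$ this follows from $d\p_z=\frac sd\,s\p_z+\frac\mu d\,(\mu L-\mu\p_t)$. Also $|\p v|+|\Ga\p v|\lesssim1$ and $|Lv|+|v-\chi_0|\lesssim\theta$.
\item[(V4)] $|G\xi|+|M\xi|+(1+\zeta r)^{-1}|\Ga\xi|\lesssim e(\xi)^{1/2}$.
\end{enumerate}
Coefficients will be measured, at a fixed time, by
\begin{align*}
[Y,p]_k={}&\sum_{|\alpha|\le k}\sup\Big(|\p\hG^\alpha Y|+|\hG^\alpha Y|_2+|\nab\Ga^\alpha p|+\eps|\Ga^\alpha p|\Big)\\
&+\sum_{|\alpha|\le k}\sup_{r\ge R_\lam}r\Big(|\nab\hG^\alpha Y|+|\nab\p_t\hG^\alpha Y|+\eps^2|\Ga^\alpha p|\Big).
\end{align*}

Let $(X,p)$ be a smooth solution of \eqref{Lag} on $[1,t_1]\subset[1,2]$. Let $(X^a,p^a)$ be a smooth pair with $X^a=y$ on the wall and
\begin{equation}\label{res}
\Box X^a+(\cof\nab X^a)\nab p^a=f,\qquad\det\nab X^a-V(\eps^2p^a,\lam y)=g.
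\end{equation}
Assume that both pairs equal $(y,0)$ for large $r$. Put
\[
Y=X-X^a,\qquad\varpi=p-p^a,\qquad\xi_\alpha=\hG^\alpha Y,\qquad\pi_\alpha=\Ga^\alpha\varpi.
\]
Fix an even integer $m\ge16$ and define
\begin{gather*}
\cE=\sum_{|\alpha|\le m}\int\Big(e(\xi_\alpha)+|\xi_\alpha|^2+\eps^2\pi_\alpha^2\Big)+\sum_{|\alpha|<m}\|\p\xi_\alpha\|^2,\qquad
\cN=\cE^{1/2}+\sum_{|\alpha|\le m-6}\|\p\xi_\alpha\|_{L^\infty},\\
\sr=\sum_{|\alpha|\le m+2}\Big(|\Ga^\alpha f|+\jy|\Ga^\alpha g|+\jy|G\Ga^\alpha g|\Big),\qquad\cR=\sup_{[1,t_1]}\big(\|\sr\|+\|\sr\|_{L^\infty}\big),\qquad\sK=\cE^{1/2}+\cR.
\end{gather*}

\begin{prop}[Stability on a dyadic interval]\label{stab}
For each $A\ge1$ there are $\lam_0,C_0>0$, depending only on $m,A,\Om,V,R$, with the following property. If $16R\eps\le\lam\le\lam_0$ and
\begin{equation}\label{H}
[X-y,p]_{m/2+2}\le A,\qquad[X^a-y,p^a]_{m+2}\le A\qquad\text{on }[1,t_1],
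\end{equation}
then
\[
\cN(t)+\lam\,[Y,\varpi]_{m-6}(t)\le C_0\big(\cN(1)+\cR\big)\qquad\text{on }[1,t_1].
\]
\end{prop}

The next four subsections prove this. Implicit constants depend only on $m,A,\Om,V,R$. Write $\sC=\cof\nab X$, $J=\det\nab X$ and $\sN=\sC n$. Since $\eps^2|p|\le A\eps$ is small, $J\sim1$, the matrices $\sC^{\pm1}$ are bounded, and $|\sN|\sim1$. The vector $\sN$ involves only $\bp X$, so it is Lipschitz on $\{z\le10\}$.

\subsection{The differentiated equations}

Let $\nu=1$ for $r\le2R_\lam$, and $\nu=1/r$ for $r>2R_\lam$.

\begin{lem}\label{diff}
For $|\alpha|\le m$, the field $\xi_\alpha$ vanishes on the wall, and
\begin{align}
\Box\xi_\alpha+\sC\nab\pi_\alpha+2\sC(\xi_\alpha,X)\nab p&=f_\alpha,\label{E1}\\
\sC:\nab\xi_\alpha+\eps^2a\pi_\alpha&=g_\alpha-(\Ga^\sharp)^\alpha g.\label{E2}
\end{align}
Here $a\sim1$, $|\p a|\lesssim1$, $a\le2$ for $r\ge R_\lam$, and
\begin{equation}\label{fa}
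|f_\alpha|\lesssim|\p Y|+\sum_{|\beta|<|\alpha|}\Big(|\p\xi_\beta|+\nu|\nab\pi_\beta|+\one_{\{r\le2R_\lam\}}|\xi_\beta|_2\Big)+\sr.
\end{equation}
For $|\alpha|\ge1$, $g_\alpha$ is a combination, with constant coefficients, of expressions
\[
\sD(\xi_\beta,\Phi,\Psi)\qquad\text{and}\qquad\eps^2c\,\pi_\beta,\qquad|\beta|<|\alpha|.
\]
For the empty word, $g_\alpha=\sD(Y,Y,X-Y/3)$, which we regard as an expression of the first kind. In all cases $|c|+|\nab\Phi|\lesssim\nu$ and $|\p c|\lesssim1$. Moreover, $\Phi$ satisfies
\begin{equation}\label{coef}
|\p\Phi|+|\Ga\p\Phi|+|\Phi|_2+(1+\zeta r)|\nab M\Phi|+|\Ga\nab M\Phi|\lesssim1,
\end{equation}
and so do $\Psi$ and $X$.
\end{lem}
\begin{proof}
Apply $(\Ga^\flat)^\alpha$ to the momentum equations and $(\Ga^\sharp)^\alpha$ to the constraints. Then subtract the equations of $(X^a,p^a)$ from those of $(X,p)$.

The operator $\Ga^\flat\Box-\Box\hG$ vanishes for $r\ge2R_\lam$. Elsewhere it is a combination of $\p$ and $\p^2$ whose coefficients have bounded $\Ga$ derivatives. In $\cZ$ we have
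\[
[L\Lb,\cS]=2L\Lb,\qquad[L\Lb,s\p_z]=L^2-L\Lb,\qquad[L,\cS]=L,\qquad[L,s\p_z]=0,
\]
and $\bp$ commutes with $L$, $\Lb$, $\cS$ and $s\p_z$. So in $\cZ$ the operator is a combination of $\Box$, $G^2$ and $\p$, and this form is preserved by further commutation. This accounts for $|\xi_\beta|_2$ in \eqref{fa}.

By Lemma \ref{jac}, the nonlinear terms obey the exact Leibniz rule. In each product, telescope the difference starting with the factor of highest order. The coefficients are then derivatives of $(X^a,p^a)$ of order at most $m$, or of $(X,p)$ of order at most $m/2$. For $|\alpha|\ge1$, the only terms containing $\xi_\alpha$ or $\pi_\alpha$ are those on the left of \eqref{E1}--\eqref{E2}.

For $|\gamma|\ge1$, the function $\hG^\gamma y$ has bounded derivatives of positive order, is independent of $t$ for $z\ge8$, and is constant for $r\ge2R_\lam$. Hence $|\nab\hG^\gamma X|$ and $|\nab\hG^\gamma X^a|$ are $O(\nu)$ at the orders that occur. Each term with a lower-order $\nab\pi_\beta$, and each expression $\sD(\xi_\beta,\Phi,\Psi)$, contains such a factor or the factor $\nab Y=O(\nu)$. Estimate \eqref{coef} follows from \eqref{H} and (V3).

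The chain rule for $V$ produces $a=-\p_\sigma V(\eps^2p,\lam y)$. For the empty word, $a$ is instead the average of $-\p_\sigma V$ between $\eps^2p^a$ and $\eps^2p$. Every coefficient $c$ contains a factor $\eps^2\Ga^\gamma p$ or $\eps^2\Ga^\gamma p^a$, a $y$ derivative of $V$, or a factor $\Ga^\gamma(\dv b-\tr B)$. So $|c|\lesssim\nu$. Finally, $\eps^2\p_t\Ga^\gamma p$ is bounded by \eqref{H}, once $t\p_t$ is expressed through $\cS$ and $\nab$. The same holds for $p^a$. This bounds $\p a$ and $\p c$.
\end{proof}

\subsection{Control of the pressure}

For $0\le j<m$ put
\[
\sk_j=\sum_{|\beta|\le j}|\p\xi_\beta|+\sum_{|\beta|\le j+1}\big(|\xi_\beta|+|G\xi_\beta|+\eps|\pi_\beta|\big)+\sr.
\]
Then $\|\sk_j\|\lesssim\sK$.

\begin{lem}\label{press}
For $|\alpha|=j<m$ we have the pointwise bound
\begin{equation}\label{pw}
|\nab\pi_\alpha|+|\xi_\alpha|_2\lesssim\sum_{|\beta|\le j}|\bp\pi_\beta|+\sk_j\qquad\text{for }z\le10,
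\end{equation}
and the estimate
\begin{equation}\label{pL2}
\|\one_{\{\eps r\le1/4\}}\nab\pi_\alpha\|+\|\nu\nab\pi_\alpha\|+\|\pi_\alpha/r\|+\big\|\one_{\{r\le2R_\lam\}}|\xi_\alpha|_2\big\|\lesssim\sK.
\end{equation}
\end{lem}
\begin{proof}
We argue by induction on $j$, and write $\xi=\xi_\alpha$, $\pi=\pi_\alpha$.

\paragraph*{Step 1: The pointwise bound.} Let $z\le10$, and put $\sk'=\sk_j+\sum_{|\beta|<j}(|\nab\pi_\beta|+|\xi_\beta|_2)$. Since $\p_t=\cT-\chi_0\p_z$,
\[
\Box=\cT^2-\p_z\cD-\Delta_z+O(1)\p.
\]
By (V2), the quantities $\cT^2\xi$, $\bp^2\xi$ and $\bp\cD\xi$ are $O(\sk_j)$. Also $\cD=\p_z$ for $z\le t/2$, and $\cD=2L$ in $\cZ$. Hence
\begin{equation}\label{D2}
|\xi|_2\lesssim|\p_z\cD\xi|+\sk_j,\qquad|\cD\nab\eta|\lesssim|\eta|_2+|\p\eta|\quad\text{for every }\eta.
\end{equation}
Equation \eqref{E1} now reads
\begin{equation}\label{mom}
\p_z\cD\xi=\sC\nab\pi+O(\sk').
\end{equation}
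Apply $\cD$ to \eqref{E2}, and use \eqref{coef} and \eqref{D2}. For the empty word, note that $\cD g_\alpha=O(|\nab Y|)$. Since $|\cD\pi|\lesssim|\nab\pi|+|\cS\pi|$, we obtain
\[
|\sN\cdot\p_z\cD\xi|\lesssim\eps^2|\nab\pi|+\sk'.
\]
On the other hand, $\sN\cdot\sC\nab\pi=|\sN|^2\p_z\pi+O(|\bp\pi|)$. As $\eps$ is small, \eqref{mom} and \eqref{D2} give
\begin{equation}\label{pw2}
|\nab\pi|+|\xi|_2\lesssim|\bp\pi|+\sk'.
\end{equation}
This proves \eqref{pw}.

\paragraph*{Step 2: The tangential gradient.} By induction, $\|\sk'\|_{L^2(z\le10)}\lesssim\sK$. Multiply \eqref{mom} by $J^{-1}\bp_iX$, which is Lipschitz. Since $(\nab X)^\tp\sC=JI$,
\begin{equation}\label{tang}
\bp_i\pi=\p_z\varphi_i+O(\sk'),\qquad\varphi_i=J^{-1}\bp_iX\cdot\cD\xi,\qquad|\varphi_i|+|\bp\varphi_i|\lesssim\sk_j.
\end{equation}
Let $\omega(z)$ be a cutoff equal to $1$ for $z\le9$ and to $0$ for $z\ge10$. Put $\Pi=\|\omega\bp\pi\|$. Integrating by parts in $z$ and then in $y'$ gives
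\[
\Big|\int\omega^2\,\bp_i\pi\,\p_z\varphi_i\Big|\lesssim\int\omega|\nab\pi|\big(|\varphi_i|+|\bp\varphi_i|\big)+\Big|\int_{z=0}\varphi_i\,\bp_i\pi\Big|.
\]
By \eqref{pw2} and \eqref{tang}, $\|\omega\nab\pi\|+\|\omega\nab\varphi_i\|\lesssim\Pi+\sK$. Lemma \ref{ineq}(b) bounds the boundary integral by $C(\Pi+\sK)^{3/2}\sK^{1/2}$. Thus $\Pi^2\lesssim(\Pi+\sK)^{3/2}\sK^{1/2}$, and so $\Pi\lesssim\sK$. With \eqref{pw2}, this bounds $\nab\pi$ and $|\xi|_2$ in $L^2(z\le9)$.

\paragraph*{Step 3: Away from the wall.} Let $z\ge9$ and $\dot\xi=\p_t\xi$. We write $\simeq$ for equality up to a function whose $L^2$ norm, on the region in question, is $O(\sK)$. By (V1), $\nab\p\xi\simeq0$. Then \eqref{E1} and the induction hypothesis give
\begin{equation}\label{ks}
t\,\sC\nab\pi\simeq-t\p_t^2\xi\simeq\zeta r\p_r\dot\xi.
\end{equation}
Hence $(1+\zeta r)^{-1}\nab\pi\simeq0$. This bounds $\nab\pi$ on $\{r\le R_\lam\}$ and $\nab\pi/r$ on $\{r\ge R_\lam\}$.

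Now let $r\ge R_\lam$ and $\eps r\le\frac12$. There $\sC=I+O(1/r)$, so $t\nab\pi\simeq\zeta r\p_r\dot\xi$. Applying $\zeta r\p_t$ to \eqref{E2}, we find
\begin{equation}\label{ks2}
\zeta r\big(\dv\dot\xi+\eps^2a\,\p_t\pi\big)\simeq0.
\end{equation}
Indeed, terms in which $\p_t$ falls on a coefficient are handled by \eqref{coef} and $\eps r\le1$. For the empty word we also use $r|\nab Y|\lesssim1$. The remaining terms are bounded by $\zeta r\nu|\nab\dot\xi_\beta|$ and $\eps^2r\nu|\p_t\pi_\beta|$ with $|\beta|<j$. By (V1), these are at most a constant times
\[
|\Ga\dot\xi_\beta|+\one_{\{r\le2R_\lam\}}|\xi_\beta|_2+\eps|\cS\pi_\beta|+\nu|\nab\pi_\beta|\simeq0.
\]
Since $\zeta\Theta_i\dot\xi\simeq0$, the radial component of \eqref{ks} and \eqref{ks2} give
\[
t\p_r\pi\simeq\zeta r\dv\dot\xi\simeq-\zeta r\eps^2a\,\p_t\pi\simeq t^{-1}a(\zeta\eps r)^2\p_r\pi.
\]
Here $a(\zeta\eps r)^2\le\frac12$ and $t\ge1$. Therefore $\p_r\pi\simeq0$.

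For the angular part, put $\varphi_i=(e_i\times y/r)\cdot\dot\xi$. Then $t\,r^{-1}\Theta_i\pi\simeq\zeta r\p_r\varphi_i$. Let $\omega$ now be a cutoff in $\eps r$, equal to $1$ on $[0,\frac14]$ and to $0$ beyond $\frac12$. Integrating by parts,
\[
\int\omega^2\zeta\,\Theta_i\pi\,\p_r\varphi_i=\int\omega^2\,\p_r\pi\,\zeta\Theta_i\varphi_i-\int r^{-2}\p_r(r^2\omega^2\zeta)\,\varphi_i\,\Theta_i\pi.
\]
So $\Pi'=\|\omega r^{-1}\Theta_i\pi\|_{L^2(r\ge R_\lam)}$ satisfies $\Pi'^2\lesssim\sK^2+\sK\Pi'$. This bounds $\nab\pi$ on $\{\eps r\le\frac14\}$, and then \eqref{ks} bounds $\p_t^2\xi$ there. Finally, apply Lemma \ref{ineq}(d) to $\pi$ cut off in $\{\frac18\le\eps r\le\frac14\}$. Together with $\eps\|\pi\|\le\sK$, this gives $\|\pi/r\|\lesssim\sK$.
\end{proof}

\subsection{The degenerate energy estimate}

\begin{lem}\label{energy}
We have $\cE(t)\lesssim\cE(1)+\cR^2$ on $[1,t_1]$.
\end{lem}
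\begin{proof}
Put $\cB(t)=\cE(1)+\cR^2+\int_1^t\cE$. Call a quantity \emph{admissible} if, for every $\delta>0$, it is bounded by $\delta\cE(t)+C_\delta\cB(t)$. By Gr\"onwall's lemma, it suffices to show that $\cE(t)$ is admissible.

We have $\ddt\|\xi_\alpha\|^2=2\int\xi_\alpha\cdot M\xi_\alpha+O(\|\xi_\alpha\|^2)$. Hence $\|\xi_\alpha\|^2\lesssim\cB$ for $|\alpha|\le m$. Next,
\begin{equation}\label{transport}
|\p\xi_\alpha|\lesssim|G\xi_\alpha|+|\chi_0\Lb\xi_\alpha|,\qquad|L(\chi_0\Lb\xi_\alpha)|\lesssim\one_{\{z\le3\}}\big(|\xi_\alpha|_2+|\p\xi_\alpha|\big).
\end{equation}
By Lemma \ref{press}, $\|\chi_0\Lb\xi_\alpha\|^2\lesssim\cB$ for $|\alpha|<m$. It remains to show that
\[
E_\alpha=\int e(\xi_\alpha)+\tfrac12\eps^2a\pi_\alpha^2
\]
is admissible. We do this first for all $|\alpha|<m$, and then for $|\alpha|=m$. Write $\xi=\xi_\alpha$, $\pi=\pi_\alpha$.

\paragraph*{Step 1: A transfer rule.} Let $\eta$ be supported in $\{\eps r\le\frac14\}$, with $\|\eta\|\lesssim\sK$. If $|\alpha|<m$, Lemma \ref{press} shows that
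\begin{equation}\label{transfer}
\int_1^t\!\!\int\eta\cdot\nab\pi,\qquad\int_1^t\!\!\int\eta\,\frac\pi r,\qquad\int_1^t\!\!\int\eta\cdot\p\xi\qquad\text{are admissible.}
\end{equation}
The same holds for $|\alpha|=m$ if, in addition, $\|\Ga\eta\|\lesssim\sK$ for every field $\Ga$ and $\|\eta(t)\|^2$ is admissible. To see this, write $(\xi,\pi)=(\hG\xi_\beta,\Ga\pi_\beta)$ with $|\beta|=m-1$, commute $\Ga$ to the outside, and integrate it by parts in space-time. The wall contributes nothing, because $\Ga$ is tangent to it. By Lemma \ref{press}, the result is $O(\cB+\|\eta(t)\|\,\sK(t))$, which is admissible.

In particular, by (V4), the rule applies to $\eta=c\,\xi$ whenever $(1+\zeta r)|c|+|\Ga c|\lesssim1$ and $c$ has the stated support.

\paragraph*{Step 2: The wave operator.} Multiply \eqref{E1} by $M\xi+\kappa\xi$, where $\kappa=\frac12\chi_0H$. Integration by parts gives
\[
\int\Box\xi\cdot(M\xi+\kappa\xi)=\ddt\int\Big(e(\xi)+\kappa\,\xi\cdot\p_t\xi-\tfrac12\p_t\kappa\,|\xi|^2\Big)+\int_{z\le3}\mathsf b,
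\]
where
\[
\mathsf b=\tfrac12\p_zv\,|L\xi|^2-(Lv)\,\p_t\xi\cdot\p_z\xi+\tfrac12(v-\chi_0)H\,L\xi\cdot\Lb\xi+O\big(|\bp\xi|^2+|\xi|^2\big).
\]
By (V3), $|\mathsf b|\lesssim e(\xi)+|\xi|^2$. The quantity $\int\kappa\,\xi\cdot\p_t\xi=\int\kappa\,\xi\cdot L\xi+O(\|\xi\|^2)$ is admissible. By \eqref{fa} and Lemma \ref{press}, $\|f_\alpha\|\lesssim\sK$, so $f_\alpha$ contributes $O(\cB)$. The products of $\kappa\xi$ with the other two terms of \eqref{E1} are covered by \eqref{transfer}. Their products with $M\xi$ are treated next.

\paragraph*{Step 3: The term $\sC\nab\pi$.} Let $M^\sharp=M+\dv(vn)$. Since $M\xi=0$ on the wall, Lemma \ref{jac} and \eqref{E2} give
\begin{align*}
\int M\xi\cdot\sC\nab\pi&=-\int\pi\,\sD(M\xi,X,X)=-\int\pi\,M^\sharp(\sC:\nab\xi)+2\int\pi\,\sD(\xi,MX,X)\\
&=\ddt\int\tfrac12\eps^2a\pi^2+O(\cE)+\int\pi\Big(M^\sharp(\Ga^\sharp)^\alpha g-M^\sharp g_\alpha+2\sD(\xi,MX,X)\Big).
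\end{align*}
Let $\psi$ be a cutoff in $\eps r$, equal to $1$ on $[0,\frac18]$ and to $0$ beyond $\frac14$. On the support of $1-\psi$ we have $\nu=1/r\lesssim\eps$.

For the term with $g$, the part multiplied by $1-\psi$ is $O(\sK^2)$. The part multiplied by $\psi$ is covered by the second integral in \eqref{transfer}.

An expression $\eps^2c\,\pi_\beta$ in $g_\alpha$ contributes $O(\sK^2)$, because
\[
\eps\nu|M\pi_\beta|\lesssim\eps|\Ga\pi_\beta|+\one_{\{r\le2R_\lam\}}|\nab\pi_\beta|.
\]
By the Leibniz rule for $M^\sharp$, all other terms have the form $\int\pi\,\sC':\nab\eta$, where $(\eta,\sC')$ is one of
\[
\big(\xi,\sC(MX,X)\big),\quad\big(M\xi_\beta,\sC(\Phi,\Psi)\big),\quad\big(\xi_\beta,\sC(M\Phi,\Psi)\big),\quad\big(\xi_\beta,\sC(\Phi,M\Psi)\big),\qquad|\beta|<m.
\]
In each case $\eta=0$ on the wall, $\|\eta\|\lesssim\sK$, $|\sC'|\lesssim\nu$ and $|\Ga\sC'|\lesssim1$. On the support of $1-\psi$ the energy is not degenerate, so that region contributes $O(\eps\|\pi\|\,\sK)$. For the rest, Lemma \ref{jac} gives
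\[
\int\psi\pi\,\sC':\nab\eta=-\int(\psi\,\sC'^\tp\eta)\cdot\nab\pi+O(\eps\|\pi\|\,\|\eta\|).
\]
We apply \eqref{transfer}. The additional conditions for $|\alpha|=m$ hold for the first pair by \eqref{coef} and the end of Step 1. They are clear for the last two pairs. For the second pair, $\Ga M\xi_\beta=M\hG\xi_\beta+O(|\p\xi_\beta|)$, and $\|M\xi_\beta\|^2\lesssim E_\beta$ is already known to be admissible.

\paragraph*{Step 4: The term $2\sC(\xi,X)\nab p$.} Only the part containing $\chi_0\p_z\xi$ is not bounded by $e(\xi)^{1/2}$. That part is
\[
\p_z\xi\times\se,\qquad\se=\chi_0\big((\nab p\times n)\cdot\nab\big)X.
\]
The vector $\se$ contains only the derivatives $\bp p$ and $\bp X$. Hence $\se$, $\p\se$ and their $\Ga$ derivatives are bounded. Also $\se\cdot\sN=0$. We have $M\xi\cdot(\p_z\xi\times\se)=\det(\p_t\xi,\p_z\xi,\se)$, and
\[
2\det(\p_t\xi,\p_z\xi,\se)=\p_t\det(\xi,\p_z\xi,\se)-\p_z\det(\xi,\p_t\xi,\se)-\det(\xi,\p_z\xi,\p_t\se)+\det(\xi,\p_t\xi,\p_z\se).
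\]
After integration, the last three terms are covered by \eqref{transfer}. For the first, write $\se=\sN\times\se'$, where $\se'=\se\times\sN/|\sN|^2$ is Lipschitz. Integrating by parts in $z$,
\begin{align*}
\int\det(\xi,\p_z\xi,\se)&=\int(\xi\cdot\sN)(\p_z\xi\cdot\se')-(\xi\cdot\se')(\p_z\xi\cdot\sN)\\
&=-2\int(\xi\cdot\se')(\sN\cdot\p_z\xi)+O(\|\xi\|^2).
\end{align*}
The constraint \eqref{E2} gives $\|\sN\cdot\p_z\xi\|_{L^2(z\le3)}\lesssim\sK$. So this integral is $O(\|\xi\|\,\sK)$, which is admissible.

Integrating in time and adding Steps 2--4, we conclude that $E_\alpha$ is admissible.
\end{proof}

\subsection{Pointwise estimates}

\begin{proof}[End of the proof of Proposition \ref{stab}]
The zone $\cZ$ divides $\{z\le10\}$ into three layers. Apply Lemma \ref{ineq}(a) in each of them to $\xi_\beta$, $G\xi_\beta$, $\eps\pi_\beta$ and $\bp\pi_\beta$, for $|\beta|\le m-5$. The derivatives that are needed are bounded in $L^2$ by (V2), \eqref{D2} and \eqref{pL2}. So these functions are $O(\sK)$ on $\{z\le10\}$. Put $\mathcal M=\sum_{|\alpha|\le m-6}\|\p\xi_\alpha\|_{L^\infty(z\le10)}$. Then \eqref{pw} gives
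\[
|\nab\pi_\alpha|+|\xi_\alpha|_2\lesssim\mathcal M+\sK\qquad(z\le10,\ |\alpha|\le m-6).
\]
Integrate \eqref{transport} along the integral curves of $L$. We get $\mathcal M(t)\lesssim\mathcal M(1)+\sK(t)+\int_1^t(\mathcal M+\sK)$. By Lemma \ref{energy} and Gr\"onwall's lemma, $\mathcal M\lesssim\cN(1)+\cR$.

For $z\ge10$ and $|\beta|\le m-4$, Sobolev embedding and (V1) give $|\p\xi_\beta|+\eps|\pi_\beta|\lesssim\sK$. Using Lemma \ref{ineq}(c) for $r\ge2R_\lam$, we also get $r(|\p\xi_\beta|+\eps|\pi_\beta|)\lesssim\lam^{-1}\sK$ on $\{z\ge10\}$. Then (V1) gives $|\p^2\xi_\alpha|\lesssim\lam^{-1}\sK$ for $|\alpha|\le m-6$. The same bound for $\nab\pi_\alpha$ follows from \eqref{E1}, by induction on $|\alpha|$.
\end{proof}

\subsection{Closing the uniform estimates}\label{close}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $m=30$. On outer functions, the fields $\Ga$ are combinations of the $Z$. On inner functions they are combinations of $s\p_s$, $\bar s\p_{\bar s}$ and $\bp$, because $\eps\le s$ on the support. In both cases the coefficients have bounded $\Ga$ derivatives. Also, $s\ge t/4$ on the part of the inner support outside $\cZ$. Hence, after rescaling, \eqref{term} gives
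\[
[X_0-y,0]_{32}\le C,\qquad[Y_k,p_k]_{32}\le C_k\lam^k.
\]
Choose $A$ with $[X_0-y+Y_0,p_0]_{32}\le A-2$ for all $\eps$ and $\lam$. \emph{This choice does not depend on $K$.} For each $K$, the pair of Proposition \ref{approx} satisfies $[X^a-y,p^a]_{32}\le A-1$ when $\lam$ is small. Its errors in \eqref{res} are $g=\cG$ and $f=(\nab X^a)^{-\tp}(\cF+\cG\nab p^a)$. Thus $\cR\le C_K\lam^{K-3}$.

Passing from the scale $\lam$ at rescaled time $2$ to the scale $2\lam$ at rescaled time $1$ changes $\cN$ and $[\,\cdot\,]_k$ by bounded factors. So, as long as \eqref{H} holds, Proposition \ref{stab} gives
\begin{equation}\label{step}
\cN_{2\lam}(1)\le C_1\big(\cN_\lam(1)+\cR\big),
\end{equation}
where the subscript indicates the scale and $C_1$ does not depend on $K$. For later use, take $C_1$ valid for both $m=16$ and $m=30$. Fix $N\ge2$ with $2^N\ge2C_1$.

Let $(X,p)$ be the local solution given by Lemma \ref{local}. At $t=t_\eps$ we have $Y=\p_tY=0$, and all derivatives of $(Y,\varpi)$ are supported in a fixed compact subset of $\Om$. They are computed recursively from the two systems of equations. The errors are $O(\eps^{K-1})$, and each step of the recursion loses a power of $\eps$ that does not depend on $K$. We can therefore fix $K\ge N+3$ so large that, for some $C_2$,
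\[
\cN_\lam(1)+[Y,\varpi]_{24}(1)\le C_2\lam^N\quad\text{for }\lam=t_\eps,\qquad\cR\le C_2\lam^N\quad\text{for all small }\lam\ge t_\eps.
\]

We now go through the scales $\lam=2^jt_\eps\le2T$. Suppose that $\cN_\lam(1)\le C_2\lam^N$. While \eqref{H} holds, Proposition \ref{stab} gives
\begin{equation}\label{final}
\cN_\lam(t)+\lam\,[Y,\varpi]_{24}(t)\le2C_0C_2\lam^N.
\end{equation}
If $T$ is small, this implies \eqref{H} with strict inequality, also at the beginning of the next interval. By continuity, \eqref{final} holds for as long as the solution exists in the current interval.

For fixed $\eps$, estimate \eqref{final} bounds the $C^{20}$ norm of $X-y$. Indeed, $\mu\p_t$ is one of the fields, so the fields span all directions away from the wall. Near the wall, normal derivatives are recovered from the equation, since the wall is noncharacteristic. By Lemma \ref{local}, the solution exists on the whole interval. Finally, \eqref{step} gives $\cN_{2\lam}(1)\le2C_1C_2\lam^N\le C_2(2\lam)^N$, which continues the induction.

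Thus the solution exists on $[t_\eps,2T]$, and at every scale
\begin{equation}\label{unif}
[X-y,p]_{24}\le A.
\end{equation}
This contains \eqref{bound}. In the original variables, $|\p(X-X_0-Y_0)|\le Ct$. By \eqref{Y0}, this becomes \eqref{profile} when the initial time is moved back to $0$.
\end{proof}

\section{Incompressible limit}\label{sec5}

We keep the shifted initial time $t_\eps$. Since $t_\eps\to0$ and the families below are locally equicontinuous, the shift does not affect the limits. Pressures are considered modulo functions of time.

\subsection{Compactness}

By \eqref{unif} and the Arzel\`a--Ascoli theorem, every sequence $\eps\to0$ has a subsequence along which $X^\eps$, $\p X^\eps$ and $\nab p^\eps$ converge as stated in Theorem \ref{thm2}. The function $\eps p^\eps$ is bounded in $L^2$, and its gradient is $O(\eps/t)$ in $L^\infty$. By interpolation, it tends to zero uniformly for $t$ bounded away from $0$. Bounded convergence now gives \eqref{limit}.

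By (D) and the proof of Lemma \ref{lem outer}, $Q$ and all its derivatives decay exponentially on bounded sets. So $U=u_0-\sC_0\nab\int_0^\tau Q$ converges locally as $\tau\to\infty$, and it stays bounded in $L^2$. Its limit has the properties that characterize $w_0$. Hence \eqref{profile} implies \eqref{front}.

\subsection{Uniqueness of the limit}

\paragraph*{Step 1: The approximate solutions converge.} We use induction on the order $k$. The outer part of $Y_0$ tends to $tw_0$, and its pressure gradient tends to $0$ for $t>0$. The inner parts are given by the integrals in Lemma \ref{lem inner}, so they converge by dominated convergence.

For $k\ge1$, let $Y$ be the difference of two limit points of the solution $Y^o$ of \eqref{step2}. Then $\sC_0^{-1}\p_t^2Y$ is a gradient, and $Y,\p_tY\to0$ in $L^2$ as $t\to0$. Hence $\sC_0^{-1}Y$ is a gradient in $L^2$. Since also $\dv(\sC_0^\tp Y)=0$ and $Y\cdot n|_\Sigma=0$, we get $Y=0$. The limit of $\nab p^o$ is then determined by \eqref{step2}.

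\paragraph*{Step 2: Two limits agree to high order.} Let $(X,p)$ and $(X',p')$ be two limit points of the solutions. By Step 1, $(X-X',p-p')$ is the difference of two limit points of the remainders $(Y,\varpi)$. Form the norms of Section \ref{sec4} with $\eps=\mu=0$. Both limits satisfy \eqref{unif}. By lower semicontinuity, \eqref{final} and \eqref{pL2}, their difference satisfies
\begin{equation}\label{small}
\cN_\lam\le C\lam^N\qquad(0<\lam\le T),
\end{equation}
and $\nab\pi_\alpha,\ \pi_\alpha/r\in L^2$ for $|\alpha|<30$.

\paragraph*{Step 3: Stability at $\eps=0$.} Proposition \ref{stab} applies with $\eps=\mu=0$, $m=16$, $(X^a,p^a)=(X',p')$ and $f=g=0$. Indeed, its proof never divides by $\eps$, and the restrictions on $\eps r$ become void. Smoothness and bounded support were used only to integrate by parts, which we now justify.

At infinity, use a cutoff in $r/R'$ and let $R'\to\infty$. The integrability in Step 2 makes the errors tend to zero. Away from the front, \eqref{unif} provides the necessary regularity. Near the front, remove the strip $\{|s|\le\delta\}$. Up to terms containing a factor $\theta$ or $s$, which are $O(\delta)$, the fluxes through its two faces involve only $\xi_\alpha$, $\pi_\alpha$, $X$, $p$, $\Phi$, $\Psi$ and their $L$ and $\bp$ derivatives. For example, the flux for the multiplier $M$ is $\frac12(1+v)|L\xi|^2+O(\theta)$, and the flux for a Jacobian is $\pi\,\eta\cdot\sC(\Phi,\Psi)n$. By \eqref{unif}, these quantities are continuous across the front. The two fluxes therefore cancel as $\delta\to0$.

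Consequently, \eqref{step} holds with $\cR=0$. Together with \eqref{small}, it gives
\[
\cN_\lam(1)\le C_1^j\,C\,(2^{-j}\lam)^N\longrightarrow0\qquad(j\to\infty).
\]
Thus $X=X'$ and $\nab p=\nab p'$. Theorem \ref{thm2} is proved.\qed

\subsection{The shear front}

\begin{proof}[Proof of Corollary \ref{cor}]
The map $X^\eps(t)$ has positive Jacobian and is the identity on $\Sigma$ and near infinity. By degree theory it is a diffeomorphism of $\bar\Om$. By \eqref{bound} it is uniformly bi-Lipschitz. So we may replace $u^\eps$ by $\p_tX^\eps$.

Suppose that $U(\tau_1,y')\ne0$. Compare \eqref{profile} at the two points above $y'$ with $z=t$ and $z=t-\eps\tau_1$. The velocities there differ by at least $|U(\tau_1,y')|-C(t+\eps)$. This proves the first statement.

Suppose that $w_0(y')\neq0$ and that $t$ is small. By \eqref{front}, near the point of the front above $y'$, the values of $\p_tX(t)$ on the two sides are at distance at least $|w_0(y')|/2$. The Gagliardo $H^{1/2}$ seminorm of such a function is infinite. Fatou's lemma gives the second statement.

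Finally, in the example, suppose that $w_0|_\Sigma=0$. Then $\varphi$ is harmonic in the connected set $\Om\setminus\bar B$, and $\nab\varphi=0$ on $\Sigma$. By unique continuation, $\varphi$ is constant outside $B$. So $\int\nab\varphi=0$. Also $\int w_0=0$, because $w_0$ is divergence free and compactly supported. This contradicts $\int u_0\neq0$. Hence $w_0|_\Sigma\not\equiv0$. Since $U\to w_0$, the first hypothesis holds as well.
\end{proof}

\appendix
\section{Preliminary lemmas}\label{app}

For vector fields $\eta,\Phi,\Psi$, put
\[
\sC(\Phi,\Psi)_{il}=\tfrac12\epsilon_{ijk}\epsilon_{lpq}\,\p_p\Phi_j\,\p_q\Psi_k,\qquad\sD(\eta,\Phi,\Psi)=\sC(\Phi,\Psi):\nab\eta.
\]
Both forms are symmetric in their arguments. We have $\sC(X,X)=\cof\nab X$ and $\sD(X,X,X)=3\det\nab X$.

\begin{lem}[Jacobians]\label{jac}
We have $\sD(\eta,\Phi,\Psi)=\dv(\sC(\Phi,\Psi)^\tp\eta)$. Given $\Ga=c(t)\p_t+b(t,y)\cdot\nab$ and a constant matrix $B$, put
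\[
\hG=\Ga-B,\qquad\Ga^\sharp=\Ga+\dv b-\tr B,\qquad\Ga^\flat=\Ga^\sharp+B^\tp.
\]
Then
\begin{align*}
\Ga^\sharp\sD(\eta,\Phi,\Psi)&=\sD(\hG\eta,\Phi,\Psi)+\sD(\eta,\hG\Phi,\Psi)+\sD(\eta,\Phi,\hG\Psi),\\
\Ga^\flat\big(\sC(\Phi,\Psi)\nab p\big)&=\sC(\hG\Phi,\Psi)\nab p+\sC(\Phi,\hG\Psi)\nab p+\sC(\Phi,\Psi)\nab\Ga p.
\end{align*}
\end{lem}
\begin{proof}
The first statement is Piola's identity. Both $\sD$ and the components of $\sC\nab p$ are sums of Jacobians of three scalar functions. On these, $\Ga+\dv b$ acts as the Lie derivative of a $3$-form. This proves the case $B=0$. For general $B$, differentiate $\det(e^{hB}F)=e^{h\tr B}\det F$ and $\cof(e^{hB}F)=e^{h\tr B}e^{-hB^\tp}\cof F$ at $h=0$, and polarize.
\end{proof}

The following Sobolev, trace and Hardy inequalities are standard. Their constants are uniform for small $\lam$, because $\Sigma/\lam$ has uniformly bounded geometry and (d) is scale invariant.

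\begin{lem}\label{ineq}
In $\Om/\lam$ the following hold.
\begin{enumerate}
\item[(a)] On a layer $\{z_1\le z\le z_2\}\subset\{z\le10\}$ with $z_2-z_1\ge\frac12$,
\[
\|\varphi\|_{L^\infty}\lesssim\sum_{j\le2}\big(\|\bp^j\varphi\|+\|\bp^j\p_z\varphi\|\big).
\]
\item[(b)] With the norms on the right taken over $\{z\le1\}$,
\[
\|\bp\pi\|_{H^{-1/2}(z=0)}\lesssim\|\nab\pi\|,\qquad\|\varphi\|^2_{H^{1/2}(z=0)}\lesssim\big(\|\varphi\|+\|\bp\varphi\|\big)\|\varphi\|_{H^1}.
\]
\item[(c)] If $r\ge1$ and the shell $\{r\le|y|\le r+1\}$ lies in the domain, then
\[
r\sup_{|y|=r}|\varphi|\lesssim\sum_{j\le1,\,l\le2}\|\p_r^j\Theta^l\varphi\|_{L^2(r\le|y|\le r+1)}.
\]
\item[(d)] If $\varphi$ has bounded support, then $\|\varphi/r\|\lesssim\|\nab\varphi\|$.
\end{enumerate}
\end{lem}

For fixed $\eps$, eliminating $p$ turns \eqref{Lag} into the system of hyperelasticity with stored energy $\frac12|F|^2+\eps^{-2}h(\det F,y)$, where $h$ is strictly convex in its first variable. This energy satisfies the strong Legendre--Hadamard condition. The classical theory of the Dirichlet problem \cite{DH,Koch} therefore applies. By finite speed of propagation into the state at rest, $\Om$ may be replaced by a large bounded domain. One obtains the following statement.

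\begin{lem}[Local theory]\label{local}
For each small $\eps>0$, problem \eqref{Lag}--\eqref{data} has a unique maximal smooth solution. On bounded time intervals, $X-y$ has bounded support. The solution can be continued as long as the space-time $C^{20}$ norm of $X-y$ stays bounded and $|\eps^2p|$ stays below a fixed small constant.
\end{lem}

\begin{thebibliography}{99}
\bibitem{Alazard} Alazard, T. {\em Incompressible limit of the nonisentropic Euler equations with the solid wall boundary conditions.} Adv. Differential Equations, 10:19--44, 2005.
\bibitem{CHWY} Chen, R. M., Huang, F., Wang, D., Yuan, D. {\em Nonlinear stability of compressible vortex sheets in three-dimensional elastodynamics.} arXiv:2503.16758.
\bibitem{CGM} Cheverry, C., Gu\`es, O., M\'etivier, G. {\em Large-amplitude high-frequency waves for quasilinear hyperbolic systems.} Adv. Differential Equations, 9:829--890, 2004.
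\bibitem{Chr} Christodoulou, D. {\em The Formation of Black Holes in General Relativity.} European Mathematical Society, 2009.
\bibitem{DH} Dafermos, C. M., Hrusa, W. J. {\em Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics.} Arch. Rational Mech. Anal., 87:267--292, 1985.
\bibitem{DGLM} Desjardins, B., Grenier, E., Lions, P.-L., Masmoudi, N. {\em Incompressible limit for solutions of the isentropic Navier--Stokes equations with Dirichlet boundary conditions.} J. Math. Pures Appl., 78:461--471, 1999.
\bibitem{Ebin} Ebin, D. G. {\em Global solutions of the equations of elastodynamics of incompressible neo-Hookean materials.} Proc. Natl. Acad. Sci. USA, 90:3802--3805, 1993.
\bibitem{GJJO} Gu, X., Jiang, S., Ju, Q., Ou, Y. {\em Low Mach number limit of the full Navier--Stokes equations with no-slip boundary conditions and large temperature variations.} arXiv:2610.06567.
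\bibitem{Gues} Gu\`es, O. {\em D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires.} Asymptotic Anal., 6:241--269, 1993.
\bibitem{HR} Hrusa, W. J., Renardy, M. {\em An existence theorem for the Dirichlet problem in the elastodynamics of incompressible materials.} Arch. Rational Mech. Anal., 102:95--117, 1988.
\bibitem{JWX} Ju, Q., Wang, J., Xu, X. {\em Low Mach number limit of inviscid Hookean elastodynamics.} Nonlinear Anal. Real World Appl., 68:103683, 2022.
\bibitem{Kich} Kichenassamy, S. {\em Fuchsian Reduction.} Birkh\"auser, 2007.
\bibitem{KM} Klainerman, S., Majda, A. {\em Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids.} Comm. Pure Appl. Math., 34:481--524, 1981.
\bibitem{KS} Klainerman, S., Sideris, T. C. {\em On almost global existence for nonrelativistic wave equations in 3D.} Comm. Pure Appl. Math., 49:307--321, 1996.
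\bibitem{Koch} Koch, H. {\em Mixed problems for fully nonlinear hyperbolic equations.} Math. Z., 214:9--42, 1993.
\bibitem{LX} Liu, G., Xu, X. {\em Incompressible limit of the Hookean elastodynamics in a bounded domain.} Z. Angew. Math. Phys., 72:81, 2021.
\bibitem{LR} Luk, J., Rodnianski, I. {\em Local propagation of impulsive gravitational waves.} Comm. Pure Appl. Math., 68:511--624, 2015.
\bibitem{Melrose} Melrose, R. B. {\em Singularities and energy decay in acoustical scattering.} Duke Math. J., 46:43--59, 1979.
\bibitem{MelroseSjostrand} Melrose, R. B., Sj\"ostrand, J. {\em Singularities of boundary value problems. I, II.} Comm. Pure Appl. Math., 31:593--617, 1978; 35:129--168, 1982.
\bibitem{MS} M\'etivier, G., Schochet, S. {\em The incompressible limit of the non-isentropic Euler equations.} Arch. Rational Mech. Anal., 158:61--90, 2001.
\bibitem{Schochet} Schochet, S. {\em The incompressible limit in nonlinear elasticity.} Comm. Math. Phys., 102:207--215, 1985.
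\bibitem{ShT} Shafeev, A., Trakhinin, Y. {\em Three-dimensional structural stability of shock waves in elastodynamics.} arXiv:2506.23572.
\bibitem{ST} Sideris, T. C., Thomases, B. {\em Global existence for three-dimensional incompressible isotropic elastodynamics via the incompressible limit.} Comm. Pure Appl. Math., 58:750--788, 2005.
\bibitem{Vainberg} Vainberg, B. R. {\em Asymptotic Methods in Equations of Mathematical Physics.} Gordon and Breach, 1989.
\bibitem{WZ} Wang, J., Zhang, J. {\em Low Mach number limit of non-isentropic inviscid elastodynamics with general initial data.} arXiv:2412.09941.
\end{thebibliography}
\end{document}
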